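\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}

\title{On Periodic Points in Covering Systems\\ on Trees and Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $f$ be a continuous map of a tree with $e$ endpoints, and let $X$ be a union of $k$ subtrees with $f(X)\supseteq X$. We prove that $X$ contains a periodic point of period at most $k+e-2$, and that this bound is best possible for every tree and every $k$. The case $e=2$ is the conjecture of Bogatyi and Shavgulidze, proved by Wang. The proof rests on a trace identity for the complement of an invariant set. The same identity gives a bound for every graph map that does not have $1$ as an eigenvalue on first homology, and a bound for $k$ disjoint arcs that does not depend on the ambient tree.
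\end{abstract}

\section{Introduction}

A \emph{graph} is a compact connected one-dimensional polyhedron, and a \emph{tree} is a graph containing no circle. A \emph{subgraph} or \emph{subtree} is a nonempty closed connected subset. All maps are continuous. Homology has rational coefficients, and $f_*$ is the map induced by $f$ on $H_1$.

\begin{defn}
Let $f:G\to G$ be a map of a graph, let $X_1,\ldots,X_k$ be subgraphs, and put $X=X_1\cup\ldots\cup X_k$. We say that $(X_1,\ldots,X_k;f)$ is a covering system on $G$ if $f(X)\supseteq X$.
\end{defn}

Covering systems of intervals on the line go back to Bogatyi and Shavgulidze \cite{BS}, who met them while looking for a version of Sharkovskii's theorem for trees (we follow the account in \cite{W2}). They bounded the least period occurring in $X$ by a rapidly growing function of $k$, and conjectured that the right bound is $k$, which they verified for $k\le4$. Wang treated $k=5$ in \cite{W1} and proved the conjecture in \cite{W2}. Our main theorem solves the same problem on every tree.

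\begin{thm}\label{main}
Let $T$ be a tree with $e$ endpoints. For every covering system $(X_1,\ldots,X_k;f)$ on $T$ there are $x_0\in X$ and $1\le l\le k+e-2$ with $f^l(x_0)=x_0$. For every $T$ and every $k\ge1$, the number $k+e-2$ cannot be lowered.
\end{thm}

Wang's theorem is the case $e=2$. Indeed, a map of $\mathbb R$ can be composed with the retraction onto a compact interval containing $X,f(X),\ldots,f^k(X)$.

The upper bound is a special case of a finer statement. It needs only one orbit that stays in $X$, it counts only the branch points lying in $X$, and it allows circles. Write $\ord v$ for the valence of $v$ in $G$, and put
$$\beta(X)=\sum_{v\in X}\max(\ord v-2,\,0).$$
If $G$ has $e$ endpoints and first Betti number $b$, then $\beta(G)=e+2b-2$ by Euler's formula.

\begin{thm}\label{graph}
Let $G$ be a graph with $e$ endpoints and first Betti number $b$, and let $f:G\to G$ satisfy $\det(I-f_*)\ne0$. Let $X$ be a union of $k$ subgraphs that contains the whole forward orbit of some point, as it does in every covering system. Then $X$ contains a periodic point of period at most
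$$k+b+\beta(X)\ \le\ k+e+3b-2.$$
\end{thm}

The condition on $f_*$ is vacuous on a tree, and on a circle it says that the degree is not $1$. It cannot be dropped on any graph with $b\ge1$. The bound $k+e+3b-2$ is attained by covering systems on every graph with $b\le1$; on the circle it equals $k+1$. Under the hypothesis of Theorem \ref{graph} it is also attained, for all $k$ and $b$, on a suitable graph. These facts are proved in Section \ref{sharp}.

When the $X_j$ are disjoint arcs, as in the original problem, the dependence on the tree can be removed.

\begin{thm}\label{arcs}
Let $f$ be a map of a tree, and let $X$ be a union of $k$ pairwise disjoint arcs that contains the whole forward orbit of some point. Then $X$ contains a periodic point of period at most $4k-2$.
\end{thm}

Unlike Theorem \ref{main}, this is not claimed to be optimal. Our best lower bound is $2k$ (Example \ref{twok}).

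The proof in \cite{W2} passes to a cyclic permutation of intervals, which relies on the order of the line. We instead cut the graph along an invariant subset of $X$, collapse the pieces that lie in $X$, and compare Lefschetz numbers before and after the collapse. We close the introduction with the lemma that makes this comparison.

\begin{defn}\label{coll}
Let $f:G\to G$, let $M$ be a nonempty compact set with $f(M)\subseteq M$, and let $U$ be a union of finitely many components of $G\setminus M$. Let $U^+$ be obtained from $G$ by collapsing $G\setminus U$ to a point $*$, and put
$$d(U)=\dim H_1(U^+)=\dim H_1(G,G\setminus U).$$
The collapsed map $F:U^+\to U^+$ is given by $F(x)=f(x)$ if $x$ and $f(x)$ both lie in $U$, and $F(x)=*$ otherwise.
\end{defn}

The boundary $\partial U$ is a finite subset of $M$, so $U^+$ is a graph or a point. The map $F$ is continuous, because $\overline U\xrightarrow{f}G\to U^+$ sends $\partial U$ to $*$. On a tree, $d(U)=\sum_C(|\partial C|-1)$, summed over the components $C$ of $U$.

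\begin{lem}\label{key}
In Definition \ref{coll}, suppose that $U$ contains every periodic point of $f$ of period at most $N$. Then
\begin{equation}\label{trace}
\tr F_*^l=\tr f_*^l-1\qquad(1\le l\le N).
\end{equation}
If moreover $\det(I-f_*)\neq0$ and $N\ge\dim H_1(G)$, then $d(U)\ge N$.
\end{lem}

\begin{exmp}
Let $f$ rotate the three legs of a triod, let $M$ be the set of endpoints, and let $U$ be its complement. Here $N=2$ and $d(U)=2$. The map $F_*$ has eigenvalues $\exp(\pm2\pi i/3)$, so the traces of its first three powers are $-1,-1,2$. Thus \eqref{trace} fails exactly when $l$ reaches the period of $M$.
\end{exmp}

\begin{rem}
(1) Let $f$ be a map of $[0,1]$ and let $M$ be a nonempty compact invariant set with no periodic point of period $\le N$. By Lemma \ref{key}, the points of period $\le N$ meet at least $N$ complementary intervals of $M$ having both ends in $M$. When $M$ is a periodic orbit, this is the non-concentration property of \cite{W2}. It follows that every nonempty compact invariant set lies within distance $1/(2N)$ of a periodic point of period $\le N$.\par
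(2) The idea of reading the bound off a coefficient of a characteristic polynomial is Wang's \cite{W2}. He uses the polynomial $1+\lambda+\ldots+\lambda^{n-1}$ of a cyclic permutation, modulo $2$. Traces of oriented transition matrices were used for vertex maps of trees by Bernhardt \cite{Be}. The passage from $f$ to $F$ is the usual pointed quotient of Conley index theory; see \cite{FR}.
\end{rem}

Section \ref{red} deduces the upper bounds of Theorems \ref{main} and \ref{graph} from Lemma \ref{key}. Section \ref{sharp} constructs the extremal systems. Section \ref{secarcs} treats arcs, and Section \ref{pf} proves Lemma \ref{key}.

\section{Reduction to the Main Lemma}\label{red}

The covering property is used only once, to produce an invariant set.

\begin{lem}\label{inv}
Let $X$ be nonempty and compact, and let
$$M=\{x:\ f^n(x)\in X\text{ for all }n\ge0\}.$$
Then $M$ is compact and $f(M)\subseteq M$. If $f(X)\supseteq X$, then $M\ne\emptyset$.
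\end{lem}
\begin{proof}
The set $M$ is the intersection of the decreasing compact sets
$$M_n=\{x:\ x,f(x),\ldots,f^n(x)\in X\},$$
and it is clearly invariant. If $f(X)\supseteq X$, then each point of $M_n$ has a preimage in $X$, and this preimage belongs to $M_{n+1}$. So no $M_n$ is empty.
\end{proof}

The set $M$ may have infinitely many complementary components. The next lemma shows that those which leave $X$ carry little homology.

\begin{lem}\label{dim}
Let $X$ be a union of $k$ subgraphs of a graph $G$ with first Betti number $b$, and let $M\subseteq X$ be nonempty and compact. Let $U$ be the union of those components of $G\setminus M$ that are not contained in $X$. Then $U$ has finitely many components, $U\supseteq G\setminus X$, and
$$\dim H_1(G,G\setminus U)\le k-1+b+\beta(X).$$
\end{lem}
\begin{proof}
Clearly $U\supseteq G\setminus X$. Each component of $U$ contains one of the finitely many components of $G\setminus X$, so there are finitely many.

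Put $K=G\setminus U\subseteq X$. Triangulate $G$ so that $K$ and $X$ are subcomplexes, and orient the edges. There are no $2$-cells, so $H_1(G,K)$ is the space of \emph{flows}: rational functions on the edges not in $K$ for which inflow equals outflow at every vertex of $U$. Forgetting the values on the edges of $X$ gives a linear map
$$\pi:H_1(G,K)\to H_1(G,X).$$
The exact sequence $H_1(G)\to H_1(G,X)\to\widetilde H_0(X)$ shows that $\dim H_1(G,X)\le b+k-1$. It remains to prove that $\dim\ker\pi\le\beta(X)$.

Every component $Q$ of $X\cap U$ contains a vertex incident to an edge outside $X$. Otherwise $Q$ would be open and closed in $U$, hence a component of $U$ contained in $X$. We can therefore list the vertices of $X\cap U$ so that each vertex $v$ has an edge $\epsilon_v$ which either lies outside $X$ or joins $v$ to an earlier vertex of the list. At each such $v$, mark $\max(\ord v-2,0)$ edges different from $\epsilon_v$. At most $\beta(X)$ edges are marked in total.

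Suppose that a flow in $\ker\pi$ vanishes on the marked edges. We show by induction along the list that it vanishes on every edge at $v$. It vanishes on $\epsilon_v$, by the definition of $\ker\pi$ or by the induction hypothesis. At most one other edge at $v$ is unmarked, and the balance at $v$ forces the value $0$ there too.

Finally, every edge of $X$ not in $K$ has an end in $X\cap U$, because the component of $X\cap U$ containing its interior contains a vertex. So the flow is zero, and $\dim\ker\pi\le\beta(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{graph} by Lemma \ref{key}]
Put $N=k+b+\beta(X)$, and suppose that $X$ contains no periodic point of period $\le N$. The set $M$ of Lemma \ref{inv} is nonempty by hypothesis. Let $U$ be as in Lemma \ref{dim}. It contains $G\setminus X$, and hence all periodic points of period $\le N$. Lemma \ref{key} gives $d(U)\ge N$, while Lemma \ref{dim} gives $d(U)\le N-1$. This is a contradiction.
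\end{proof}

On a tree $b=0$ and $\beta(X)\le e-2$, so the first assertion of Theorem \ref{main} follows.

\section{Sharpness of the Bounds}\label{sharp}

We write $[x,y]$ for the arc joining two points of a tree. The next proposition completes the proof of Theorem \ref{main}. Its construction combines a cyclic shift of intervals with a cyclic shift of the ends of the tree. Maps of the latter kind appear in \cite[Theorem 1]{Bl}.

\begin{prop}\label{low}
Let $T$ be a tree with $e$ endpoints, let $k\ge1$, and put $n=k+e-2$. There is a covering system $(X_1,\ldots,X_k;f)$ on $T$ in which every periodic point of $X$ has period at least $n$.
\end{prop}
\begin{proof}
Let $x_1,\ldots,x_e$ be the endpoints, in any order. Choose pairwise disjoint arcs $E_i=[u_i,v_i]$ with $v_i=x_i$ $(1\le i\le e-1)$ and $S=[c,x_e]$, none containing a branch point. All of them are nondegenerate, except that we take $c=x_e$ when $k=1$. When $k\ge2$, order $S$ from $c$ to $x_e$, choose
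$$c<u_e<v_e<u_{e+1}<\ldots<u_n<v_n=x_e,$$
and put $E_i=[u_i,v_i]$ for $e\le i\le n$. We call $[c,u_e]$ and the arcs $[v_{i-1},u_i]$ $(e<i\le n)$ the \emph{gaps}. Let $R$ be the subtree spanned by $c,u_1,\ldots,u_{e-1}$, so that $T=R\cup E_1\cup\ldots\cup E_{e-1}\cup S$.

Let $X_1$ be the smallest subtree containing $E_1,\ldots,E_{e-1}$, and let $X_2,\ldots,X_k$ be $E_e,\ldots,E_n$. Note that $c\notin X$. Define $f$ as follows, with indices modulo $n$:
\begin{itemize}
\item $f(R)=\{c\}$;
\item if $i<e$ or $i=n$, then $f$ maps $E_i$ homeomorphically onto $[c,v_{i+1}]$, with $f(v_i)=v_{i+1}$;
\item if $e\le i<n$, then $f$ maps $E_i$ homeomorphically onto $E_{i+1}$, with $f(v_i)=v_{i+1}$;
\item each gap is mapped into the arc joining the images of its ends. This arc lies in $S$.
\end{itemize}
The set $f(X)$ contains $[c,v_1]\cup\ldots\cup[c,v_{e-1}]\supseteq X_1$, and it contains $E_e,\ldots,E_n$. So we have a covering system.

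Give each point a \emph{level} $\lambda$. It is $0$ on $R$, it is $i$ on $(u_i,v_i]$ for $i<e$, and, when $k\ge2$, it is $e$ on $(c,v_e]$ and $i$ on $(v_{i-1},v_i]$ for $e<i\le n$. A point of level $i<n$ is mapped into $[c,v_{i+1}]$, and therefore
\begin{equation}\label{level}
\lambda(f(y))\le\lambda(y)+1\qquad\text{for all }y.
\end{equation}

Let $O$ be a periodic orbit meeting $X$. Since $O\neq\{c\}$, it avoids $R$, so it meets some $E_i$. We claim that it meets $E_n$. If $i\ge e$, follow the orbit forward. If $i<e$, follow it backward: all preimages of $E_i\setminus R$ lie in $E_{i-1}$, where $E_0=E_n$.

A point of $O\cap E_n$ has level $n$, and its image lies in $[c,v_1]\setminus R$, so has level $1$. By \eqref{level}, the orbit takes every level from $1$ to $n$. Hence $|O|\ge n$.
\end{proof}

\begin{prop}\label{lowg}
Let $G$ be a graph with $e$ endpoints and first Betti number $b\ge1$, and let $k\ge1$. There is a covering system of $k$ subgraphs on $G$, with $f_*=0$, in which every periodic point of $X$ has period at least $k+e+2b-1$.
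\end{prop}
\begin{proof}
Remove open arcs $Z_1,\ldots,Z_b$ from the interiors of $b$ edges so that a tree $T$ with $e'=e+2b$ endpoints remains. Number these endpoints so that $Z_1$ joins $x_1$ to $x_{e'}$. Apply the preceding construction to $T$ with $k+1$ in place of $k$. Then $n=k+e+2b-1$, and $Z_1$ joins $v_1$ to $v_n$. Add $Z_1$ to $X$; the new set $X$ has $k$ components.

Extend $f$ by mapping each $Z_j$ into the arc of $T$ that joins the images of its ends. Then modify $f$ on $E_n$: the image runs from $c$ to $v_1$ in $T$, crosses $Z_1$ to $v_n$, and returns along $Z_1$ to $v_1$. Now $f(X)\supseteq X$. The map is homotopic to a map into $T$, so $f_*=0$.

The arcs $Z_2,\ldots,Z_b$ miss $f(G)$, so they contain no periodic points. Give $Z_1$ level $1$. Since $f(Z_1)\subseteq[v_1,v_2]\subseteq T$, inequality \eqref{level} holds on $T\cup Z_1$. In this set, the preimages of $Z_1$ lie in $E_n$, and for $i<e'$ the preimages of $E_i\setminus R$ lie in $E_{i-1}\cup Z_1$. As before, a periodic orbit meeting $X$ therefore meets $E_n$. Its next point either has level $1$ or equals $v_n$, whose image $v_1$ has level $1$. So the orbit has at least $n$ points.
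\end{proof}

For $b=1$ this matches Theorem \ref{graph}. For $b\ge2$, the optimal bound for covering systems with $\det(I-f_*)\ne0$ on a given graph lies between $k+e+2b-1$ and $k+e+3b-2$, and we do not determine it. Under the hypothesis of Theorem \ref{graph}, however, the larger value does occur.

\begin{exmp}
Fix $k\ge1$ and $b\ge0$, and put $p=k+b$. Let $S$ be a star with endpoints $x_1,\ldots,x_5$, and let $Y$ be the subtree spanned by $x_1,\ldots,x_4$. Proposition \ref{low} gives $g:S\to S$ with $g(Y)\supseteq Y$ and no point of period $<4$ in $Y$.

Take copies $S^1,\ldots,S^p$ of $S$. Join $x_1^i$ to $x_2^{i+1}$ by an arc for each $i<p$, obtaining a tree $T$. Then join $x_3^i$ to $x_4^{i+1}$ by an open arc $Z_i$ for each $i\le b$. The resulting graph has first Betti number $b$ and $e=3p+2-2b$ endpoints. Let $f$ send $S^i$ to $S^{i+1}$ by the identity for $i<p$, and $S^p$ to $S^1$ by $g$. Extend $f$ over the added arcs with values in $T$, so that $f_*=0$.

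The union $X$ of the arcs $Z_i$ and the copies of $Y$ has $k$ components. It contains a forward orbit, by Lemma \ref{inv} applied to $g$. The $Z_i$ miss the image of $f$, and $f^p=g$ on each copy of $S$. So every periodic point of $X$ has period at least $4p=k+e+3b-2$.
\end{exmp}

\begin{exmp}
If $b\ge1$, retract $G$ onto a circle $X\subseteq G$ and then rotate $X$ by an irrational angle. This gives a covering system with $k=1$ and no periodic points. So the condition on $f_*$ cannot be omitted.
\end{exmp}

\begin{exmp}\label{twok}
Take a star with edges $[c,w_1],\ldots,[c,w_k]$, and attach two further edges $[w_j,x_{2j-1}]$ and $[w_j,x_{2j}]$ at each $w_j$. The arcs $X_j=[x_{2j-1},x_{2j}]$ are pairwise disjoint. Let $f$ send the star to $c$, and send the edge ending at $x_i$ homeomorphically onto $[c,x_{i+1}]$, with indices modulo $2k$. Then $f(X)$ is the whole tree. A periodic orbit other than $\{c\}$ avoids the star, so it visits the $2k$ outer edges cyclically. Hence every period occurring in $X$ is a multiple of $2k$.
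\end{exmp}

\section{Systems of Arcs}\label{secarcs}

In this section we prove Theorem \ref{arcs}. An arc may pass through many branch points, so $\beta(X)$ is no longer under control. We show that at most $k$ of the pieces of $T\setminus M$ that merely hang on a single arc can contribute to the traces.

For a subtree $Y\subseteq T$, let $r_Y:T\to Y$ be the retraction that sends $x$ to the first point of $Y$ on any arc from $x$ to $Y$. It is locally constant outside $Y$. If $r_Y(x)\ne r_Y(y)$, then the arc from $x$ to $y$ passes through $r_Y(x)$ and then through $r_Y(y)$. We need a standard fixed point criterion; compare \cite[Lemma 2]{Bl}.

\begin{lem}\label{fix}
Let $J$ be an oriented arc in a tree $T$, and let $g:T\to T$. Suppose that $y,y',g(y),g(y')$ lie in $J$ and that $g(y)\le y\le y'\le g(y')$. Then $g$ has a fixed point in $[y,y']$.
\end{lem}
\begin{proof}
We may assume that $g(y)<y$ and $y'<g(y')$. Put $h=r_J\circ g$ and $z=\inf\{x\in[y,y']:h(x)>x\}$. Then $h(z)=z$, and there are points $x$ arbitrarily close to $z$ with $h(x)>x>z$. So $h$ is not constant near $z$. This forces $g(z)\in J$, and hence $g(z)=z$.
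\end{proof}

We also use the identity of formal power series
\begin{equation}\label{newton}
\det(I-tA)=\exp\Bigl(-\sum_{l\ge1}\frac{\tr A^l}{l}\,t^l\Bigr),
\end{equation}
which holds for every square matrix $A$.

\begin{proof}[Proof of Theorem \ref{arcs}]
Let $X_1,\ldots,X_k$ be the arcs, each with an orientation. Put $N=4k-2$, and suppose that $X$ contains no periodic point of period $\le N$. Take $M$ and $U$ as in Lemmas \ref{inv} and \ref{dim}. By Lemma \ref{key},
\begin{equation}\label{minus}
\tr F_*^l=-1\qquad(1\le l\le N).
\end{equation}

We have $H_1(U^+)=\bigoplus_C H_1(\overline C,\partial C)$, summed over the components $C$ of $U$. We identify $H_1(\overline C,\partial C)$ with the formal combinations of points of $\partial C$ whose coefficients sum to zero. The retraction $r_{\overline{C'}}$ sends $T\setminus C'$ into $\partial C'$. Hence the block $A_{C'C}$ of $F_*$ from $C$ to $C'$ is induced by the map
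$$\phi_{C'C}=r_{\overline{C'}}\circ f:\partial C\to\partial C'.$$
Call $C$ \emph{thin} if $\partial C$ consists of exactly two points and they lie on the same $X_j$. Call it \emph{thick} otherwise. Let $B$ be the principal submatrix of $F_*$ belonging to the thick components.

\medskip
\emph{Step 1. The size of $B$ is at most $3k-3$.}

Let $m_C$ be the number of arcs $X_j$ that meet $\partial C$. The open arc between two points of $\partial C$ lies in $C$ and so misses $M$. Thus each $X_j$ contains at most two points of $\partial C$, and $|\partial C|\le2m_C$. If $C$ is thick, then either $|\partial C|=1$ or $m_C\ge2$. In both cases
$$|\partial C|-1\le3(m_C-1).$$
The image of $H_1(\overline C,\partial C)$ in $H_1(T,X)\cong\widetilde H_0(X)$ has dimension $m_C-1$. It consists of relative cycles carried by $C\setminus X$, and these sets are pairwise disjoint. So the images are linearly independent, and $\sum_C(m_C-1)\le k-1$. Step 1 follows.

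\medskip
\emph{Step 2. Loops through thin components.}

A \emph{loop} of length $l$ is a sequence $\omega=(C_0,\ldots,C_{l-1})$ of components of $U$. Put $C_l=C_0$ and $A_\omega=A_{C_lC_{l-1}}\cdots A_{C_1C_0}$. Then $\tr F_*^l$ is the sum of $\tr A_\omega$ over all loops of length $l$, and $\tr A_\omega$ is unchanged by cyclic rotation of $\omega$.

Let $C_0$ be thin, with boundary points $u<v$ on $X_j$. Let $u_i,v_i\in\partial C_i$ be the successive images of $u_0=u$ and $v_0=v$ under the maps $\phi_{C_{i+1}C_i}$. Then $A_\omega$ is a number. It is $1$ if $(u_l,v_l)=(u,v)$, it is $-1$ if $(u_l,v_l)=(v,u)$, and it is $0$ otherwise.

Suppose $A_\omega\ne0$, so that $u_i\ne v_i$ for all $i$. We claim that for each $i\le l$ there are $y<y'$ in $[u,v]$ with
\begin{equation}\label{pull}
f^i(y)=u_i,\qquad f^i(y')=v_i.
\end{equation}
This is clear for $i=0$. If it holds for $i$, then $f^{i+1}$ restricted to $[y,y']$ is a path from $f(u_i)$ to $f(v_i)$. Such a path passes through $u_{i+1}$ and later through $v_{i+1}$, which gives the claim for $i+1$. We draw three conclusions for loops of length $l\le N$ that start at a thin component.

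(a) \emph{$A_\omega\ne1$.} Otherwise \eqref{pull} gives $f^l(y)=u\le y<y'\le v=f^l(y')$, and Lemma \ref{fix} gives a fixed point of $f^l$ in $X_j$.

(b) \emph{If $l\le N/2$, then $A_\omega=0$.} This is (a) applied to the loop $\omega$ traversed twice.

(c) \emph{Two loops of length $l$ with $A_\omega\neq0$ cannot start at different thin components of the same arc $X_j$.} Otherwise let the boundary points of these components be $u<v\le u'<v'$. By \eqref{pull} there are $y\in[u,v]$ with $f^l(y)=u$ and $y'\in[u',v']$ with $f^l(y')=v'$. Again Lemma \ref{fix} gives a fixed point of $f^l$ in $X_j$.

\medskip
\emph{Step 3. Counting.}

Call a loop \emph{essential} if it has length $l\le N$, visits a thin component, and has $\tr A_\omega\ne0$. By (a) and (b), an essential loop has trace $-1$ and length $l>N/2$. By (b) it is not a repetition of a shorter loop, so its $l$ rotations are distinct. Let $\nu_l$ be the number of essential loops of length $l$ up to rotation. Then \eqref{minus} becomes
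$$\tr B^l=-1+l\nu_l\qquad(1\le l\le N).$$
Since $\nu_l=0$ for $l\le N/2$, identity \eqref{newton} gives
$$\det(I-tB)\equiv\frac{\exp\bigl(-\sum_l\nu_lt^l\bigr)}{1-t}\equiv\frac{1-\sum_l\nu_lt^l}{1-t}\pmod{t^{N+1}}.$$
By Step 1 the left side has degree less than $N$. Comparing the coefficients of $t^N$, we get $\sum_l\nu_l=1$. So there is exactly one essential loop up to rotation. By (c), applied to its rotations, it visits at most $k$ thin components.

Let $B'$ be the principal submatrix of $F_*$ belonging to these thin components and all the thick ones. Its size is at most $4k-3=N-1$. Every loop of length $\le N$ with nonzero trace uses only components belonging to $B'$, so $\tr(B')^l=-1$ for $1\le l\le N$. By \eqref{newton},
$$\det(I-tB')\equiv1+t+\ldots+t^N\pmod{t^{N+1}}.$$
This is impossible for a matrix of size less than $N$.
\end{proof}

\section{Proof of the Main Lemma}\label{pf}

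We use the fixed point index \cite[Chapter VII, \S\S5--6]{Do}. Let $P$ be a compact polyhedron, let $W\subseteq P$ be open, and let $g:W\to P$ have a compact set of fixed points. The index $\ind(g,W)$ is an integer with the following properties.

(i) It is local. It depends only on the restriction of $g$ to a neighborhood of the fixed point set, and it is unchanged if $P$ is replaced by another polyhedron sharing with $P$ an open set that contains this neighborhood and its image.

(ii) It is additive over disjoint open sets that together contain the fixed points.

(iii) A constant map with value in $W$ has index $1$.

(iv) For $W=P$ it equals the Lefschetz number $L(g)$. On a graph or a point, $L(g)=1-\tr g_*$.

We first arrange that $*$ has index $1$.

\begin{lem}\label{flat}
In proving \eqref{trace}, we may assume that $F$ sends a neighborhood of $*$ to $*$.
\end{lem}
\begin{proof}
Put $K=G\setminus U$, and triangulate $G$ with $K$ as a subcomplex. On each edge of $\overline U$ issuing from a point of $\partial U$, shrink a short initial segment to that point and stretch an adjacent short segment to compensate. This gives a homotopy $h_s:G\to G$ $(0\le s\le1)$, fixed on $K$, from the identity to a map $h_1$ that sends a neighborhood of $\partial U$ in $\overline U$ into $\partial U$. We can take $h_1$ as close to the identity as we like.

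The maps $f\circ h_s$ agree with $f$ on $M$, so their collapsed maps are defined and form a homotopy. Replacing $f$ by $f\circ h_1$ therefore changes neither $f_*$ nor $F_*$. The maps $f,\ldots,f^N$ have no fixed point in the compact set $K$, and this remains true after a small enough uniform perturbation. So $f\circ h_1$ satisfies the hypothesis of Lemma \ref{key}. It sends a neighborhood of $\partial U$ in $\overline U$ into $M\subseteq K$, as required.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Fix $1\le l\le N$, and let $P_l$ be the set of fixed points of $f^l$. This compact set is $f$-invariant and lies in $U$. Hence it lies in the open set
$$W=U\cap f^{-1}(U)\cap\ldots\cap f^{-l}(U).$$
On $W$ we have $F^l=f^l$, and outside $W$ the map $F^l$ takes the value $*$. So the fixed point set of $F^l$ is $P_l\cup\{*\}$.

By Lemma \ref{flat} and (iii), the index of $F^l$ near $*$ is $1$. By (i) and (iv), its index near $P_l$ is $\ind(f^l,W)=L(f^l)$. Now (ii) and (iv) give $L(F^l)=1+L(f^l)$, that is,
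$$1-\tr F_*^l=2-\tr f_*^l.$$
This proves \eqref{trace}. Substituting \eqref{trace} into \eqref{newton}, we obtain
$$\det(I-tF_*)\equiv\frac{\det(I-tf_*)}{1-t}\pmod{t^{N+1}}.$$
Suppose that $N\ge\dim H_1(G)$. Then the coefficient of $t^N$ on the right is the sum of all the coefficients of the polynomial $\det(I-tf_*)$, which is $\det(I-f_*)$. If this number is nonzero, then $\det(I-tF_*)$ has degree at least $N$. Since $F_*$ acts on a space of dimension $d(U)$, we conclude that $d(U)\ge N$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BS}
S.~A. Bogatyi and E.~T. Shavgulidze.
Periodic points of a map of a system of intervals.
\emph{Math. Notes}, 43(3):210--219, 1988.

\bibitem{W2}
Y.~Wang.
On periodic points in covering systems.
arXiv:2306.10523, 2023. Published as: On existence of periodic points in a system of intervals. \emph{Math. Notes}, 118(2):222--232, 2025.

\bibitem{W1}
Y.~Wang.
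On an existence problem of periodic points in intervals whose images cover themselves.
arXiv:2205.07225, 2022.

\bibitem{Be}
C.~Bernhardt.
Vertex maps for trees: algebra and periods of periodic orbits.
\emph{Discrete Contin. Dyn. Syst.}, 14(3):399--408, 2006.

\bibitem{FR}
J.~Franks and D.~Richeson.
Shift equivalence and the Conley index.
\emph{Trans. Amer. Math. Soc.}, 352(7):3305--3322, 2000.

\bibitem{Bl}
A.~M. Blokh.
Periods implying almost all periods, trees with snowflakes, and zero entropy maps.
arXiv:math/9201289, 1992.

\bibitem{Do}
A.~Dold.
\emph{Lectures on Algebraic Topology}.
Springer, 1972.

\end{thebibliography}

\end{document}
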